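# On the Hyperbolicity of the Complements of Three Curves in a Surface: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Some Tools from Function Theory
3. Setup and Local Approximation
4. Entire Curves and Their Algebraic Degeneracy
5. Application to the Plane and to Surfaces in $\mathbb P_3$
6. Finite Order Versus Infinite Order

## 1 Introduction

Removing a sufficiently positive divisor from a projective manifold is expected, as a rule, to leave a hyperbolic manifold. For the plane, the prediction of Kobayashi and Zaidenberg reads as follows.

**Conjecture:** *If $d_1+\dots+d_k\ge5$, the complement of a general union of $k$ plane curves of degrees $d_1,\dots,d_k$ is complete hyperbolic and hyperbolically embedded in $\mathbb P_2$.*

This paper concerns $k=3$. Dethloff, Schumacher and Wong treated three quadrics in [DSW1], and all other triples of degrees $d_j\ge2$ in [DSW2, Theorem 6.1]. They also obtained an analogue for very general surfaces of degree at least five in $\mathbb P_3$ [DSW2, Theorem 6.2]. Both results of [DSW2] rest on a degeneracy theorem for entire curves of order at most two [DSW2, Theorem 4.2]. Its proof uses theorems of Bogomolov, Sakai and Lu on logarithmic differentials, together with the Second Main Theorem.

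Several other approaches are known. Green [Gr1] had dealt with curves of finite order omitting a conic and two lines. Berteloot and Duval [BD] treated generic plane curves with three components without value distribution theory. They rescale entire curves in $(\mathbb C^*)^2$ to exponential ones, and use the critical curve of the map $\mathbb P_2\to\mathbb P_2$ given by the three equations. Dethloff and Lu [DL] proved degeneracy of Brody curves on surfaces of log general type with log irregularity two. Noguchi, Winkelmann and Yamanoi [NWY] handled entire curves of any order, by means of their truncated Second Main Theorem for semi-abelian varieties. A recent preprint of Guo, Hou and Xie [GHX] covers all surfaces of log general type, and the whole conjecture, using jets and the dynamics of foliations.

We give a short proof of the three theorems of [DSW2] by computing the entire curve. In the plane the result is the following. Let $\sigma_j$ be the three equations, lift the entire curve to $F:\mathbb C\to\mathbb C^3\setminus\{0\}$, and write $\sigma_j(F)=w_j^{d_j}$ with entire functions $w_j$. Then
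$$F=A_1w_1+A_2w_2+A_3w_3\qquad\text{with constant vectors }A_j .$$
Theorem 4.1 is the version of this formula for any surface. It gives the degeneracy theorem (Theorem 4.2 and Corollary 4.3) and the two hyperbolicity theorems (Theorems 5.1 and 5.2), each under weaker hypotheses than in [DSW2].

The method is this. Where one $|w_j|$ is much larger than the other two, the curve is close to a crossing point of the three curves. By Taylor's formula, $F$ is there a linear combination of the $w_j$ up to an error $O(\mathrm{mid}^2/\max)$, where $\max$ and $\mathrm{mid}$ are the largest and the middle of the $|w_j|$. A Wronskian kills the linear combination, whichever crossing point is involved. On large circles, the mean of $\log\mathrm{mid}$ is negligible, because the median of three numbers is an odd function. Jensen's formula then forces the Wronskian to vanish.

Thus the analysis consists of the formulas of Taylor, Cauchy and Jensen. It needs no symmetric differentials, no Second Main Theorem, no study of the critical curve and no case distinction on the exponents. Picard's theorem and the Brody–Green criterion then give hyperbolicity. The theorems of Noether–Lefschetz, Clemens and Xu, used in [DSW2] for surfaces in $\mathbb P_3$, are replaced by a dimension count.

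Several ideas are borrowed. The functions $\sigma_j(F)$ are also the starting point of [DSW2] and [BD], and closeness to the crossing points is exploited in [DSW1]. The use of the Wronskian goes back to Nevanlinna and Cartan [Ca]. Expansion at a dominant term is the "dominant root" method of Diophantine analysis, as in Corvaja and Zannier [CZ]. Theorem 4.1 is a relative of Ritt's theorem [Ri] on entire functions algebraic over exponential sums. Guo, Sun and Wang [GSW] obtain statements of that type in higher order from a truncated Second Main Theorem. The contribution here is to combine the expansion and the Wronskian with the symmetry of the median.

Sections 2 and 3 contain one lemma each. Section 4 proves degeneracy and Section 5 hyperbolicity. Section 6 is a supplement, not needed for the theorems of [DSW2], which removes the restriction on the order.

## 2 Some Tools from Function Theory

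We write $\langle\varphi\rangle_r$ for the mean of $\varphi$ over the circle $|z|=r$. By Jensen's formula, $\langle\log|v|\rangle_r$ is bounded below for $r\ge1$ whenever $v\not\equiv0$ is entire.

Let $p=(p_1,p_2)=\sum a_kz^k$ be an entire map to $\mathbb C^2$, and put $p_3=0$. Let $M(z)$ be the largest and $m(z)$ the middle one of the three numbers $\operatorname{Re}p_j(z)$. Set
$$T(r)=\langle M\rangle_r .$$
Since $M\ge0$, we have $|\operatorname{Re}p_j|\le2M-\operatorname{Re}p_j$. Taking Fourier coefficients of $\operatorname{Re}p$ therefore gives, for all $k\ge 1$,
$$|a_k|r^k\le2\langle|\operatorname{Re}p|\rangle_r\le8T(r)+4|a_0|. \tag{1}$$
The median of $(x_1,x_2,0)$ is an odd, $1$-Lipschitz function of $x\in\mathbb R^2$. Hence, for any $\zeta$ with $|\zeta|=1$,
$$2|\langle m\rangle_r|=|\langle m(\zeta z)+m(z)\rangle_r|\le\langle|p(\zeta z)+p(z)|\rangle_r. \tag{2}$$

**Lemma 2.1** *Let $p$ be a nonconstant polynomial. Along some sequence $r\to\infty$ we have $T(r)\to\infty$ and:*

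*a) $\langle m\rangle_r=o(T(r))$;*

*b) there is $\rho=\rho(r)\in(0,1]$ with $\log(1/\rho)=o(T(r))$ and $|p'|\le1/\rho$ on $|z|\le r+\rho$.*

*Proof:* Let $k=\deg p$. By (1), $r^k=O(T(r))$. For $\zeta=e^{i\pi/k}$ the polynomial $p(\zeta z)+p(z)$ has degree less than $k$, so (2) gives a). For b) take $\rho=r^{-k}$ with $r$ large. ∎

We quote two classical results, which are used only in Section 5.

**Picard's Theorem.** *Let $\Gamma$ be an irreducible projective curve. If a nonconstant holomorphic map $\mathbb C\to\Gamma$ omits a nonempty finite set $E$, then $\Gamma$ is rational and $E$ has at most two points.*

**Brody–Green Criterion** ([Gr2]; see also [Ko, §3.6]). *Let $C$ be a union of irreducible curves in a smooth projective surface $\bar X$, each meeting the union of the others in at least three points. Suppose that every holomorphic map $\mathbb C\to\bar X\setminus C$ of order at most two is constant. Then $\bar X\setminus C$ is complete hyperbolic and hyperbolically embedded in $\bar X$.*

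## 3 Setup and Local Approximation

Let $\bar X$ be a smooth connected projective surface with an ample line bundle $H$. For $j=1,2,3$ let $\sigma_j\in H^0(\bar X,H^{d_j})$, $d_j\ge1$, have a smooth curve $C_j$ as its divisor. Assume that $C=C_1\cup C_2\cup C_3$ has normal crossings, that is, the $C_j$ meet transversally and no point lies on all three. Put $X=\bar X\setminus C$.

Let $Y$ be the total space of $H^{-1}$ without its zero section. Sections of $H^n$ are holomorphic functions on $Y$, homogeneous of degree $n$. If $\bar X\subset\mathbb P_N$ and $H=\mathcal O(1)$, then $Y$ is the cone over $\bar X$ in $\mathbb C^{N+1}\setminus\{0\}$. Consider
$$\sigma=(\sigma_1,\sigma_2,\sigma_3):Y\to\mathbb C^3\setminus\{0\}.$$
This map is proper, because $\max_j|\sigma_j|^{1/d_j}$ is a continuous norm on $H^{-1}$.

At a point of $\sigma^{-1}(1,0,0)$, the differentials $d\sigma_2,d\sigma_3$ are independent by transversality. They vanish along the fiber of $Y\to\bar X$, while $d\sigma_1$ does not. So $\sigma$ is locally biholomorphic there. Being proper, *$\sigma$ is a trivial finite covering over a neighborhood of $(1,0,0)$.* The same holds at $(0,1,0)$ and $(0,0,1)$.

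Now let $f:\mathbb C\to X$ be holomorphic. Line bundles on $\mathbb C$ are trivial, so $f$ lifts to $F:\mathbb C\to Y$. The functions $\sigma_j(F)$ have no zeros, so
$$\sigma_j(F)=w_j^{d_j},\qquad w_j=e^{p_j},$$
with entire $p_j$. Replacing $F$ by $F/w_3$, we arrange $p_3=0$. We write $w=(w_1,w_2,w_3)$ and use the notation of Section 2.

For any hermitian metric on $H^{-1}$ we have $\log\|F\|=M+O(1)$. Thus $T(r)$ is the characteristic function of $f$, up to a bounded term. If $f$ has finite order, meaning $T(r)=O(r^\lambda)$ for some $\lambda$, then (1) shows that $p$ is a polynomial.

By a *form* we mean a homogeneous polynomial in three variables, possibly zero.

**Lemma 3.1** *Let $s\in H^0(\bar X,H^n)$, $n\ge1$. There is a constant $c$ with the following property. For every disc $D$ with center $z_0$ on which $|p-p(z_0)|\le1$, there is a form $P$ of degree $n$ such that*
$$\sup_D|s(F)-P(w)|\le c\,e^{(n+1)m(z_0)-M(z_0)}.$$

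*Proof:* Suppose $|w_1(z_0)|$ is the largest of the $|w_j(z_0)|$; the other two cases are the same. Put
$$\varepsilon=e^{m(z_0)-M(z_0)}\le1,\qquad t_j=w_j/w_1,\qquad G=F/w_1 .$$
On $D$ we have
$$|t_2|,|t_3|\le e^2\varepsilon,\qquad\sigma(G)=(1,t_2^{d_2},t_3^{d_3}),\qquad s(F)=w_1^n\,s(G),\qquad|w_1|\le e^{M(z_0)+1}.$$
So it suffices to find a polynomial $Q$ of degree at most $n$ with $s(G)-Q(t_2,t_3)=O(\varepsilon^{n+1})$, where the constant is independent of $D$. Then $P(w)=w_1^nQ(w_2/w_1,w_3/w_1)$ is as required.

Fix a small $\delta>0$, depending only on $\sigma$. If $\varepsilon\ge\delta$, take $Q=0$: by properness $G(D)$ lies in a fixed compact set, on which $s$ is bounded.

If $\varepsilon<\delta$, the connected set $G(D)$ lies in one sheet of the trivial covering near $(1,0,0)$. Hence $s(G)=\varphi(t_2,t_3)$, where $\varphi$ is one of finitely many fixed functions holomorphic near the closed bidisc of radius $e^2\delta$. Take for $Q$ the Taylor polynomial of degree $n$ of $\varphi$ at the origin. ∎

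## 4 Entire Curves and Their Algebraic Degeneracy

We keep the setting of Section 3.

**Theorem 4.1** *Let $f:\mathbb C\to X$ have finite order. For every $s\in H^0(\bar X,H^n)$, $n\ge1$, there is a form $P_s$ of degree $n$ with*
$$s(F)=P_s(w_1,w_2,w_3).$$

*Proof:* Put $u=s(F)$. If $p$ is constant, then $F$ stays in a compact fiber of $\sigma$. So $u$ is constant, hence a multiple of $w_3^n=1$.

Assume that $p$ is nonconstant. Among the monomials of degree $n$ in $w$, choose a basis $g_1,\dots,g_N$ of the space of functions they span. The $g_i$ have no zeros, so the Wronskian quotient
$$v=\frac{W(g_1,\dots,g_N,u)}{g_1\cdots g_N}$$
is entire. It does not change if $u$ is replaced by $u-P(w)$, for any form $P$ of degree $n$.

Take $r,\rho$ from Lemma 2.1. Let $|z_0|=r$, and let $D$ be the disc of radius $\rho$ about $z_0$. On $D$ we have $|p-p(z_0)|\le1$, and hence $|g_i|\le e^n|g_i(z_0)|$. Replace $u$ by $u-P(w)$, with $P$ from Lemma 3.1. Cauchy's estimates on $D$, applied to each entry of the Wronskian, give
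$$|v(z_0)|\le c'\rho^{-N(N+1)/2}\,e^{(n+1)m(z_0)-M(z_0)},$$
with $c'$ independent of $z_0$ and $r$. Take logarithms and average over the circle. By Lemma 2.1,
$$\langle\log|v|\rangle_r\le(n+1)\langle m\rangle_r-T(r)+o(T(r))=-T(r)+o(T(r))\longrightarrow-\infty .$$
Jensen's formula gives $v\equiv0$. Holomorphic functions with vanishing Wronskian are linearly dependent, so $u$ is a linear combination of the $g_i$. ∎

The map $f$ is called *algebraically degenerate* if its image lies in an algebraic curve.

**Theorem 4.2** *Every holomorphic map $f:\mathbb C\to X$ of finite order is algebraically degenerate, unless $\bar X\cong\mathbb P_2$ and $C$ consists of three lines.*

*Proof:* Suppose $f(\mathbb C)$ is Zariski dense. Then $s\mapsto s(F)$ is injective on $H^0(\bar X,H^n)$, whose dimension grows like $n^2$. If a nonzero form vanished on $w(\mathbb C)$, the monomials of degree $n$ in $w$ would span a space of dimension $O(n)$, contradicting Theorem 4.1. So $[w]$ has Zariski dense image in $\mathbb P_2$, and each $P_s$ is unique.

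Choose a multiple $n$ of $d_1d_2d_3$ with $H^n$ very ample, and embed $\bar X$ by a basis $s_0,\dots,s_l$ of $H^0(\bar X,H^n)$. Let $\xi_1,\xi_2,\xi_3$ be the coordinates of $\mathbb P_2$. For $s=\sigma_j^{n/d_j}$ we have $P_s=\xi_j^n$, so the forms $P_{s_i}$ have no common zero in $\mathbb P_2$. They define a morphism $\psi$ with $\psi\circ[w]=f$. By density $\psi$ maps $\mathbb P_2$ onto $\bar X$, and
$$\psi^*H^n=\mathcal O(n),\qquad\psi^*C_j=d_j\{\xi_j=0\}.$$
The first equation shows that $\psi$ is finite and that $\deg\psi\cdot(H\cdot H)=1$. A finite morphism of degree one onto a smooth surface is an isomorphism. As $C_j$ is reduced, the second equation now says that $d_j=1$ and $C_j$ is a line. ∎

Write $\bar c_i(X)$ for the Chern classes of the dual of $\Omega^1_{\bar X}(\log C)$.

**Corollary 4.3** *Let $\bar X$ be a smooth projective surface with $\operatorname{Pic}(\bar X)=\mathbb Z$. Let $C$ consist of three smooth curves with normal crossings, and suppose $\bar c_1^2(X)-\bar c_2(X)>0$. Then every holomorphic map $\mathbb C\to X$ of finite order is algebraically degenerate.*

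*Proof:* Apply Theorem 4.2 with $H$ the ample generator. For three lines in $\mathbb P_2$ the bundle $\Omega^1(\log C)$ is trivial, so the inequality excludes this case. ∎

This contains [DSW2, Theorem 4.2], which assumes in addition that $K_{\bar X}+C$ is effective and that the order is at most two. For the plane and for complete intersections, Theorem 4.2 applies directly with $H=\mathcal O(1)$, so no Chern numbers have to be computed. In the plane it covers all degrees with $d_1+d_2+d_3\ge4$.

## 5 Application to the Plane and to Surfaces in $\mathbb P_3$

Only the case $n=1$ of Theorem 4.1 is needed here. Let $\bar X\subset\mathbb P_N$ and $H=\mathcal O(1)$, and let $f$ have finite order. Applying the theorem to the coordinates, we get
$$F=A_1w_1+A_2w_2+A_3w_3,\qquad A_j\in\mathbb C^{N+1}. \tag{3}$$

For $\bar X=\mathbb P_2$, call a line $\Lambda$ *exceptional* if, after renumbering, $C_2$ is a quadric and there are points $q_1\neq q_3$ with
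$$\Lambda\cap C_1=\{q_1\},\qquad\Lambda\cap C_3=\{q_3\},\qquad\Lambda\cap C_2=\{q_1,q_3\}.$$

**Theorem 5.1** *Let $C\subset\mathbb P_2$ consist of three smooth curves of degrees $d_1,d_2,d_3\ge2$ with normal crossings. Then $\mathbb P_2\setminus C$ is complete hyperbolic and hyperbolically embedded in $\mathbb P_2$ if and only if there is no exceptional line. For any such degrees, this holds on a nonempty Zariski open set of triples of curves.*

This is [DSW2, Theorem 6.1] with its explicit condition, together with the case of three quadrics.

*Proof:* An exceptional line gives a copy of $\mathbb C^*$ in $X$, so then $X$ is not hyperbolic. For the converse, note that each $C_j$ meets the other two curves in at least eight points. By the Brody–Green criterion, it suffices to produce an exceptional line from a nonconstant $f:\mathbb C\to X$ of finite order. Let $\Gamma$ be the Zariski closure of $f(\mathbb C)$, which is irreducible.

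**First step: $\Gamma$ is a line.** Otherwise the vectors $A_j$ in (3) are independent, so $w_j=\ell_j(F)$ with linear forms $\ell_j$. Then the three forms
$$\tau_j=\sigma_j-\ell_j^{d_j}$$
vanish on $\Gamma$. They are nonzero, since $C_j$ is reduced and $d_j\ge2$. So $\Gamma$ is a curve.

By Picard's theorem $\Gamma\cap C$ has at most two points. As $\Gamma$ meets every $C_j$, it contains a crossing point, say $q\in C_1\cap C_2$. From $\tau_1(q)=\tau_2(q)=0$ we get $\ell_1(q)=\ell_2(q)=0$. Since $d_j\ge2$, the differentials of $\tau_1,\tau_2$ at $q$ equal those of $\sigma_1,\sigma_2$, which are independent. Thus $q$ is an isolated common zero of $\tau_1$ and $\tau_2$. This contradicts their vanishing on $\Gamma$.

**Second step: the line $\Gamma$ is exceptional.** Again $\Gamma\cap C$ has at most two points. A component meeting $\Gamma$ in only one point is tangent to it there, and two components cannot be tangent to $\Gamma$ at the same point. So some component, say $C_2$, meets $\Gamma$ in two points. As there are no triple points, $C_1$ contains just one of them and $C_3$ just the other. Both $C_1$ and $C_3$ are tangent to $\Gamma$. Hence $C_2$ is transversal to $\Gamma$ at both points, and $d_2=2$.

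**Third step: genericity.** The data $(\Lambda,q_1,q_3)$ depend on four parameters. For fixed data, each $\sigma_j|_\Lambda$ must be proportional to a prescribed binary form, which imposes $d_j$ independent linear conditions on $\sigma_j$. Since $d_1+d_2+d_3>4$, the triples with an exceptional line lie in a proper algebraic subset. Smoothness and normal crossings also hold on a nonempty Zariski open set. ∎

**Theorem 5.2** *For each $d\ge5$ there is a nonempty Zariski open set of smooth surfaces $\bar X\subset\mathbb P_3$ of degree $d$ with the following property. If $C$ consists of three smooth curves with normal crossings, cut out transversally on $\bar X$ by surfaces of any degrees, then $\bar X\setminus C$ is complete hyperbolic and hyperbolically embedded in $\bar X$.*

This contains [DSW2, Theorem 6.2], where $\bar X$ is very general and the three degrees add up to at least five.

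*Proof:* Each $C_j$ meets the other two curves in at least $2d$ points, so we may use the Brody–Green criterion. Let $f:\mathbb C\to X$ be nonconstant of finite order. By (3) its image lies in a plane, hence in a component $\Gamma$ of a plane section of $\bar X$. Since $\Gamma$ meets $C$, it is rational by Picard's theorem. It remains to show that a general $\bar X$ contains no rational plane curve.

Such a curve would have degree $e$ with $1\le e\le d$. Rational curves of degree $e$ in a given plane depend on $3(e+1)-4$ parameters, and the plane depends on three more. This makes at most $3e+2$ parameters. Containing a given plane curve of degree $e$ imposes
$$\binom{d+2}2-\binom{d-e+2}2=3e+\tfrac12\,e(2d-3-e)$$
independent linear conditions on the equation of $\bar X$. The function $e(2d-3-e)$ is concave and is at least $6$ at $e=1$ and at $e=d$. So there are at least $3e+3$ conditions, and the surfaces containing a rational plane curve lie in a proper algebraic subset. ∎

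## 6 Finite Order Versus Infinite Order

It is remarked without proof in [DSW2] that degeneracy holds in any order, and this follows from [NWY]. The argument above also gives it, because finite order entered only through Lemma 2.1. In place of the degree of $p$ we use a mean degree, following Rosenbloom's probabilistic approach to Wiman–Valiron theory [Ro].

**Proposition 6.1** *Lemma 2.1 also holds for transcendental $p$. Consequently Theorems 4.1 and 4.2 and Corollary 4.3 hold without any assumption on the order.*

*Proof:* Subtracting $a_0$ from $p$ changes $M$, $m$ and $T$ by bounded terms, so assume $a_0=0$. By (1), $r=O(T(r))$. We show that a) and b) each hold as $r\to\infty$ outside a set of finite measure for $dr/r$.

a) Put
$$S=\langle|p|^2\rangle_r=2\langle|\operatorname{Re}p|^2\rangle_r,\qquad\lambda_k=\frac{|a_k|^2r^{2k}}S,\qquad\nu=\sum k\lambda_k,\qquad V=\sum(k-\nu)^2\lambda_k .$$
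Then $\sum\lambda_k=1$, $\nu\ge1$ and $r\,d\nu/dr=2V$. Since $p$ is transcendental, each $\lambda_k$ tends to $0$, so $\nu\to\infty$. Moreover
$$\int_1^\infty V\nu^{-6/5}\,\frac{dr}r\le\frac12\int_1^\infty\nu^{-6/5}\,d\nu<\infty .$$
Hence $V\le B:=\nu^{6/5}$ outside a set of finite measure. For these radii the Cauchy–Schwarz inequality gives
$$\max_{|z|=r}|p|^2\le S\Big(\sum\sqrt{\lambda_k}\Big)^2\le S(B+V)\sum_k\frac1{B+(k-\nu)^2}\le2SB\Big(\frac1B+\frac\pi{\sqrt B}\Big)\le9S\nu^{3/5}.$$
By (1), $S\le2\max|p|\cdot\langle|\operatorname{Re}p|\rangle_r\le8T(r)\max|p|$. Therefore $\sqrt S\le24\,\nu^{3/10}\,T(r)$.

Now take $\zeta=e^{i\pi/\nu}$, so that $|1+\zeta^k|\le\pi|k-\nu|/\nu$. By (2) and Parseval's identity,
$$2|\langle m\rangle_r|\le\langle|p(\zeta z)+p(z)|^2\rangle_r^{1/2}\le\frac\pi\nu\sqrt{VS}\le24\pi\,\nu^{-1/10}\,T(r)=o(T(r)).$$

b) Since $M$ is continuous and subharmonic, $T$ is continuous and nondecreasing. For such a function tending to infinity, Borel's lemma [Ha, Lemma 2.4] states that $R=r+1/T(r)$ satisfies $T(R)\le2T(r)$ outside a set of finite length. Apply (1) at radius $R$. For $|z|\le r+1/(2T(r))$ we obtain
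$$|p'(z)|\le8T(R)\sum_k k|z|^{k-1}R^{-k}=\frac{8R\,T(R)}{(R-|z|)^2}\le64R\,T(r)^3=O(T(r)^4).$$
So $\rho=T(r)^{-5}$ has the required properties for large $r$. ∎

## References

[BD] F. Berteloot, J. Duval, Sur l'hyperbolicité de certains complémentaires, *Enseign. Math.* 47 (2001), 253–267.

[Ca] H. Cartan, Sur les zéros des combinaisons linéaires de $p$ fonctions holomorphes données, *Mathematica (Cluj)* 7 (1933), 5–31.

[CZ] P. Corvaja, U. Zannier, Diophantine equations with power sums and universal Hilbert sets, *Indag. Math.* 9 (1998), 317–332.

[DL] G. Dethloff, S. Lu, Logarithmic surfaces and hyperbolicity, *Ann. Inst. Fourier* 57 (2007), 1575–1610.

[DSW1] G. Dethloff, G. Schumacher, P.-M. Wong, Hyperbolicity of the complements of plane algebraic curves, *Amer. J. Math.* 117 (1995), 573–599.

[DSW2] G. Dethloff, G. Schumacher, P.-M. Wong, On the hyperbolicity of the complements of curves in algebraic surfaces: the three component case, *Duke Math. J.* 78 (1995), 193–212. Theorem numbers refer to arXiv:alg-geom/9312008.

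[GHX] B. Guo, L. Hou, S.-Y. Xie, Entire curves on surfaces of log general type, arXiv:2612.24584.

[Gr1] M. Green, On the functional equation $f^2=e^{2\phi_1}+e^{2\phi_2}+e^{2\phi_3}$ and a new Picard theorem, *Trans. Amer. Math. Soc.* 195 (1974), 223–230.

[Gr2] M. Green, The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\mathbb P_n$, and related results, *Proc. Amer. Math. Soc.* 66 (1977), 109–113.

[GSW] J. Guo, C.-L. Sun, J. T.-Y. Wang, A truncated second main theorem for algebraic tori with moving targets and applications, arXiv:2103.16087.

[Ha] W. K. Hayman, *Meromorphic Functions*, Clarendon Press, 1964.

[Ko] S. Kobayashi, *Hyperbolic Complex Spaces*, Springer, 1998.

[NWY] J. Noguchi, J. Winkelmann, K. Yamanoi, Degeneracy of holomorphic curves into algebraic varieties, *J. Math. Pures Appl.* 88 (2007), 293–306.

[Ri] J. F. Ritt, Algebraic combinations of exponentials, *Trans. Amer. Math. Soc.* 31 (1929), 654–679.

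[Ro] P. C. Rosenbloom, Probability and entire functions, in *Studies in Mathematical Analysis and Related Topics*, Stanford University Press, 1962, 325–332.
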